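\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\Tc}{T_{\mathrm{col}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Eigenvalue processes of the elliptic Ginibre ensemble:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yabuoku's theorem on the eigenvalues of the elliptic Ginibre matrix process, for every hermiticity parameter $-1\le\tau\le1$. The stochastic differential equations and the overlaps are read off from the eigenvalues of a $2\times2$ matrix. For $|\tau|<1$, collisions are excluded by comparing Gaussian densities, with no use of the eigenvalue equations, of the geometry of degenerate matrices, or of capacity.
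\end{abstract}

\section{Introduction}

Dyson \cite{Dyson} found by perturbation theory that the eigenvalues of a Brownian motion on the hermitian matrices solve
\begin{align}\label{dyson}
d\lambda_i(t)=dB_i(t)+\sum_{j(\neq i)}\frac{dt}{\lambda_i(t)-\lambda_j(t)},\qquad i=1,\dots,N.
\end{align}
These particles never meet \cite{RS}. There are two usual derivations of \eqref{dyson}. One uses Hadamard's variation formulas \cite{Tao}. The other, Bru's method \cite{Bru}, applies It\^o calculus to the matrix of eigenvectors. It was recently extended to diagonalizable matrices with real spectrum in \cite[Theorem 3.4]{ADG}.

This paper concerns the elliptic Ginibre ensemble \cite{SCSS}, in which a parameter $\tau$ leads from hermitian matrices ($\tau=1$) to matrices with independent complex entries ($\tau=0$). The dynamics at $\tau=0$ were studied by Grela and Warcho\l\ \cite{GW} and by Bourgade and Dubach \cite[Appendix A]{BD}. The eigenvalues then have no drift, and their brackets are the eigenvector overlaps. The drift vanishes because simple eigenvalues are holomorphic functions of the matrix; see Esaki, Katori and Yabuoku \cite{EKY}. Collisions are excluded in \cite[Lemma A.9]{BD} by geometry. That route can be carried over to $|\tau|<1$, but it rests on two further results: the degenerate matrices are covered by submanifolds of real codimension at least two, and Brownian motion misses such submanifolds.

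Yabuoku \cite[Theorem 2.1]{Yab} treated the whole range $-1\le\tau\le1$. His theorem gives the eigenvalue equations, a determinantal formula for the overlaps, and the absence of collisions. The proof differentiates the real and imaginary parts of each eigenvalue twice in $2N^2$ real coordinates, and sums the results by means of cofactor expansions and identities between minors. For collisions it uses \cite{RS} when $|\tau|=1$, and a complex version of McKean's argument \cite{McKean} otherwise (see Remark \ref{rem:gap}).

Our result is a simpler proof of the full theorem, based on two observations. First, on holomorphic functions the generator of the matrix process is invariant under all similarities, and not only under unitary ones. In an eigenbasis, each of its terms involves at most a $2\times2$ block. The drift therefore comes from a quadratic equation, and no eigenvector or minor has to be differentiated. Second, if $D$ is the discriminant, the Laplacian of $\log(|D|^2+\eps)$ is nonnegative. As $\eps\downarrow0$, its expected time integral stays bounded when the process starts where $D\ne0$, and diverges when it starts where $D=0$. This is immediate for standard Brownian motion, and it passes to every $|\tau|<1$ because Gaussian densities are comparable. By the strong Markov property, a process started where $D\neq0$ cannot reach $D=0$. The remaining case $|\tau|=1$ takes a few lines of McKean's argument. Only the implicit function theorem and elementary stochastic calculus are assumed.

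Section 2 defines the model and states the theorem. Section 3 deduces the theorem from two lemmas and then proves them. The Appendix records two standard tools.

\section{Settings and Main Results}

Let $H_1,H_2$ be independent $N\times N$ hermitian Brownian motions on a filtered probability space $(\Omega,\F,\{\F_t\}_{t\ge0},\Prob)$. This means that the $2N^2$ real processes
\[
(H_m)_{kk},\qquad \sqrt2\,\re (H_m)_{k\ell},\qquad \sqrt2\,\im (H_m)_{k\ell}\qquad (m=1,2,\ k<\ell)
\]
form a standard $\{\F_t\}$-Brownian motion, with an arbitrary initial value. For $-1\le\tau\le1$ put
\begin{align}\label{model}
J(t):=\sqrt{\frac{1+\tau}{2}}\,H_1(t)+\sqrt{-1}\sqrt{\frac{1-\tau}{2}}\,H_2(t),\qquad t\ge0 .
\end{align}
Brackets are extended to complex semi-martingales $\C$-bilinearly. Since $d\langle (H_m)_{k\ell},(H_m)_{pq}\rangle_t=\delta_{kq}\delta_{\ell p}\,dt$, we have
\begin{align}\label{corr}
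d\langle J_{k\ell},J_{pq}\rangle_t=\tau\,\delta_{kq}\delta_{\ell p}\,dt,\qquad
d\langle J_{k\ell},\overline{J_{pq}}\rangle_t=\delta_{kp}\delta_{\ell q}\,dt .
\end{align}
Suppose that $J(0)$ has simple spectrum, and let $\Tc$ be the first time at which $J(t)$ has a multiple eigenvalue. On $[0,\Tc)$ the initial labelling extends uniquely to continuous adapted eigenvalue processes $\lambda_i(t)=\lambda_i^R(t)+\sqrt{-1}\lambda_i^I(t)$. We write $A_{k|\ell}$ for the matrix $A$ without its $k$-th row and $\ell$-th column. Empty products and determinants equal $1$.

\begin{theorem}[{Yabuoku \cite[Theorem 2.1]{Yab}}]\label{thm}
Let $-1\le\tau\le1$ and let $J(0)$ have simple spectrum. Then $\Tc=\infty$ almost surely. The eigenvalues are complex semi-martingales, and for $t\ge0$ and $i=1,\dots,N$,
\begin{align}\label{sde}
d\lambda_i(t)=\sum_{k,\ell=1}^N\frac{(-1)^{k+\ell}\det\bigl((\lambda_i(t)I-J(t))_{k|\ell}\bigr)}{\prod_{j(\neq i)}(\lambda_i(t)-\lambda_j(t))}\,dJ_{k\ell}(t)+\tau\sum_{j(\neq i)}\frac{dt}{\lambda_i(t)-\lambda_j(t)} .
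\end{align}
Their real brackets are
\begin{align}\label{qv1}
d\langle\lambda_i^R\rangle_t=\frac{\Ov_{ii}(t)+\tau}{2}dt,\qquad
d\langle\lambda_i^I\rangle_t=\frac{\Ov_{ii}(t)-\tau}{2}dt,\qquad
d\langle\lambda_i^R,\lambda_i^I\rangle_t=0,
\end{align}
and, for $i\ne j$,
\begin{align}\label{qv2}
\begin{aligned}
d\langle\lambda_i^R,\lambda_j^R\rangle_t&=d\langle\lambda_i^I,\lambda_j^I\rangle_t=\tfrac12\re\Ov_{ij}(t)\,dt,\\
-d\langle\lambda_i^R,\lambda_j^I\rangle_t&=d\langle\lambda_i^I,\lambda_j^R\rangle_t=\tfrac12\im\Ov_{ij}(t)\,dt,
\end{aligned}
\end{align}
where, for all $i$ and $j$,
\begin{align}\label{overlap}
\Ov_{ij}(t):=\frac{\sum_{k=1}^N\det\Bigl(\bigl((\lambda_i(t)I-J(t))(\lambda_j(t)I-J(t))^*\bigr)_{k|k}\Bigr)}{\prod_{p(\neq i)}(\lambda_i(t)-\lambda_p(t))\prod_{q(\neq j)}\overline{(\lambda_j(t)-\lambda_q(t))}} .
\end{align}
\end{theorem}

\begin{rem}
The proof gives $\Ov_{ij}=\tr(P_iP_j^*)$, where $P_i$ is the spectral projection of $J$ for $\lambda_i$. In terms of biorthogonal right and left eigenvectors, $P_i=R_iL_i^{\mathsf T}$. So \eqref{overlap} is the usual overlap $(R_j^*R_i)(L_j^*L_i)$.
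\end{rem}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm}}

We obtain the equations and the brackets on $[0,\Tc)$, and then show that this interval is $[0,\infty)$.

Let $E_{k\ell}$ be the matrix units. For a holomorphic function $F$ of a matrix, let $F'(A)[X]$ and $F''(A)[X,Y]$ be its first and second derivatives at $A$, and put
\[
\mathcal LF(A):=\sum_{k,\ell=1}^N F''(A)[E_{k\ell},E_{\ell k}].
\]
Let $A=S\diag(\lambda_1,\dots,\lambda_N)S^{-1}$ have simple spectrum, and let $P_i:=SE_{ii}S^{-1}$ be its spectral projections. By the implicit function theorem, the eigenvalues of the matrices near $A$ are given by holomorphic functions $\Lambda_1,\dots,\Lambda_N$ with $\Lambda_i(A)=\lambda_i$. We need two classical perturbation formulas, which are proved in subsection 3.2.

\begin{lemma}\label{lem:der}
For each $i$ and every matrix $X$,
\[
\Lambda_i'(A)[X]=\tr(P_iX),\qquad \mathcal L\Lambda_i(A)=2\sum_{j(\ne i)}\frac1{\lambda_i-\lambda_j}.
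\]
\end{lemma}

Inserting them in It\^o's formula (Lemma \ref{lem:ito}), we get on $[0,\Tc)$
\begin{align}\label{sdeP}
d\lambda_i=\tr(P_i\,dJ)+\tau\sum_{j(\ne i)}\frac{dt}{\lambda_i-\lambda_j}.
\end{align}
Hence, by \eqref{corr},
\begin{align}\label{brP}
d\langle\lambda_i,\lambda_j\rangle_t=\tau\tr(P_iP_j)\,dt=\tau\delta_{ij}\,dt,\qquad
d\langle\lambda_i,\overline{\lambda_j}\rangle_t=\tr(P_iP_j^*)\,dt .
\end{align}

These are the formulas of the theorem in another notation. To see this, put $Q_i:=\lambda_iI-J$ and $\pi_i:=\prod_{j(\ne i)}(\lambda_i-\lambda_j)$. The diagonal matrix $S^{-1}Q_iS$ has adjugate $\pi_iE_{ii}$, so $\adj Q_i=\pi_iP_i$ by Lemma \ref{lem:adj}. The coefficient of $dJ_{k\ell}$ in \eqref{sdeP} is therefore $(P_i)_{\ell k}=(-1)^{k+\ell}\det((Q_i)_{k|\ell})/\pi_i$, which gives \eqref{sde}. The numerator of \eqref{overlap} is
\[
\tr\adj(Q_iQ_j^*)=\tr\bigl((\adj Q_j)^*\adj Q_i\bigr)=\pi_i\overline{\pi_j}\,\tr(P_iP_j^*),
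\]
so $\Ov_{ij}=\tr(P_iP_j^*)$. In particular $\Ov_{ii}$ is real. Half the sum and half the difference of the two brackets in \eqref{brP} are
\begin{align*}
d\langle\lambda_i^R,\lambda_j^R\rangle_t+\sqrt{-1}\,d\langle\lambda_i^I,\lambda_j^R\rangle_t&=\tfrac12(\Ov_{ij}+\tau\delta_{ij})\,dt,\\
d\langle\lambda_i^I,\lambda_j^I\rangle_t-\sqrt{-1}\,d\langle\lambda_i^R,\lambda_j^I\rangle_t&=\tfrac12(\Ov_{ij}-\tau\delta_{ij})\,dt .
\end{align*}
Taking real and imaginary parts gives \eqref{qv1} and \eqref{qv2}. It remains to exclude collisions.

\begin{prop}\label{prop:col}
If $J(0)$ has simple spectrum, then $\Prob(\Tc<\infty)=0$.
\end{prop}

For $|\tau|<1$ this is a case of the following lemma, which is proved in subsection 3.3.

\begin{lemma}\label{lem:polar}
Let $W$ be a standard Brownian motion in $\R^{2n}\cong\C^n$ with $W_0=0$, and let $K$ be an invertible real-linear map of this space. Let $p\in\C[z_1,\dots,z_n]$ and $x\in\C^n$ satisfy $p(x)\neq0$. Then, almost surely, $p(x+KW_t)\ne0$ for all $t\ge0$.
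\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:col}]
By conditioning on $\F_0$ we may take $J(0)$ deterministic.

Let $|\tau|<1$. The map $(H_1,H_2)\mapsto J$ in \eqref{model} is a real-linear bijection onto the complex matrices, since the two summands are the hermitian and anti-hermitian parts of $J$. The discriminant $D(A):=\prod_{i<j}(\lambda_i-\lambda_j)^2$ is a symmetric polynomial in the eigenvalues of $A$, hence a polynomial in its entries. Apply Lemma \ref{lem:polar} with $n=N^2$, $p=D$ and $x=J(0)$.

Let $|\tau|=1$. Since $J=\sqrt{-1}H_2$ for $\tau=-1$, it suffices to treat $\tau=1$, where $J=H_1$ has real eigenvalues. Put $V(x):=\prod_{i<j}(x_i-x_j)$ and $U:=1/V$. The polynomial $\Delta V$ is antisymmetric, hence divisible by $V$, and it has lower degree than $V$. So $\Delta V=0$. By \eqref{sdeP} and \eqref{brP}, the process $\lambda=(\lambda_1,\dots,\lambda_N)$ has drift $\nabla V/V$ and brackets $\delta_{ij}\,dt$. The drift of $U(\lambda(t))$ is therefore
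\[
\frac12\Delta U+\frac{\nabla V\cdot\nabla U}{V}=\frac{\Delta(UV)-U\Delta V}{2V}=0 .
\]
Thus $Z_t:=U(\lambda(t))/U(\lambda(0))$ is a positive continuous local martingale on $[0,\Tc)$ with $Z_0=1$. If $\Tc<\infty$, then $Z_t\to\infty$ as $t\uparrow\Tc$, so $Z$ reaches every level $m>1$ before $\Tc$. Stopped at level $m$, it is a bounded martingale defined for all times, so it reaches $m$ with probability at most $1/m$. Hence $\Prob(\Tc<\infty)\le1/m$ for every $m>1$.
\end{proof}

This proves Theorem \ref{thm}, given the two lemmas.

\begin{rem}\label{rem:gap}
The local martingale $U(\lambda(t))$ is taken from \cite[Proposition 3.2]{Yab}, where it is used for $|\tau|<1$. In the arXiv version, that proof infers from $|U|\to\infty$ that $|\re U|\to\infty$ or $|\im U|\to\infty$. This step needs a further argument when $U$ is complex. For example, let $B$ be a real Brownian motion and $s=t/(1-t)$. Then $\exp(\sqrt{-1}B_s+s/2)$ is a local martingale on $0\le t<1$ whose modulus tends to infinity, although its real and imaginary parts each vanish at times arbitrarily close to $1$. Above, $U$ is used only when it is real.
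\end{rem}

\subsection{Proof of Lemma \ref{lem:der}}

Put $e_{k\ell}:=SE_{k\ell}S^{-1}$. The sum
\[
\sum_{k,\ell}(e_{k\ell})_{pq}(e_{\ell k})_{rs}=\sum_{k,\ell}S_{pk}(S^{-1})_{\ell q}S_{r\ell}(S^{-1})_{ks}=\delta_{ps}\delta_{rq}
\]
does not depend on $S$. By bilinearity of $F''(A)$, it follows that
\begin{align}\label{inv}
\mathcal LF(A)=\sum_{k,\ell}F''(A)[e_{k\ell},e_{\ell k}].
\end{align}
Let $u,v\in\C$ be small. Clearly $\Lambda_i(A+ue_{kk})=\lambda_i+\delta_{ik}u$. For $k\ne\ell$, adding $ue_{k\ell}+ve_{\ell k}$ to $A$ changes only a $2\times2$ block of its diagonal form. The eigenvalues $\lambda_k,\lambda_\ell$ become the roots of $(z-\lambda_k)(z-\lambda_\ell)=uv$, and the others do not move. So
\[
\Lambda_i(A+ue_{k\ell}+ve_{\ell k})=\lambda_i+\frac{\delta_{ik}-\delta_{i\ell}}{\lambda_k-\lambda_\ell}\,uv+O(|uv|^2).
\]
The linear terms of these two expansions give $\Lambda_i'(A)[e_{k\ell}]=\delta_{ik}\delta_{i\ell}=\tr(P_ie_{k\ell})$ for all $k,\ell$. This is the first formula, because the $e_{k\ell}$ form a basis. The quadratic terms and \eqref{inv} give the second:
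\[
\mathcal L\Lambda_i(A)=\sum_{k\ne\ell}\frac{\delta_{ik}-\delta_{i\ell}}{\lambda_k-\lambda_\ell}=2\sum_{j(\ne i)}\frac1{\lambda_i-\lambda_j}.\tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lem:polar}}

For $\eps>0$, since $\Delta=4\sum_k\partial_{z_k}\partial_{\bar z_k}$ and $p$ is holomorphic,
\[
g_\eps:=\frac12\Delta\log(|p|^2+\eps)=\frac{2\eps\sum_k|\partial_{z_k}p|^2}{(|p|^2+\eps)^2}\ge0 .
\]
The gradient of $\log(|p|^2+\eps)$ grows at most polynomially, so It\^o's formula gives, for $y\in\C^n$ and $t>0$,
\[
\Phi_\eps(y,t):=\int_0^t\E\,g_\eps(y+W_s)\,ds=\E\log\frac{|p(y+W_t)|^2+\eps}{|p(y)|^2+\eps}.
\]
The right-hand side shows two things.
\begin{enumerate}
\item[(i)] If $p(y)\ne0$, then $\Phi_\eps(y,t)\le\E|p(y+W_t)|^2/|p(y)|^2<\infty$ for all $\eps$, because $\log r\le r-1$.
\item[(ii)] If $p(y)=0$, then $\Phi_\eps(y,t)=\E\log(1+|p(y+W_t)|^2/\eps)\uparrow\infty$ as $\eps\downarrow0$, because $y+W_t$ lies in the nonempty open set $\{p\ne0\}$ with positive probability.
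\end{enumerate}
Choose $0<a\le b$ with $aI\le KK^{\mathsf T}\le bI$, and put $c:=(a/b)^n$. Let $q_s$ and $\rho_s$ be the densities of $W_s$ and $KW_s$. Since $a^n\le|\det K|\le b^n$ and $|y|^2/b\le|K^{-1}y|^2\le|y|^2/a$,
\begin{align}\label{gauss}
c\,q_{as}(y)\le\rho_s(y)=\frac{\exp(-|K^{-1}y|^2/2s)}{(2\pi s)^n|\det K|}\le c^{-1}q_{bs}(y).
\end{align}
Let $X_t:=x+KW_t$ and $T:=\inf\{t\ge0;\ p(X_t)=0\}$, and fix $t>0$. As $g_\eps\ge0$, the strong Markov property at $T$ and the two bounds in \eqref{gauss} give
\begin{align*}
\frac ca\,\E\bigl[\Phi_\eps(X_T,a);\,T\le t\bigr]
&\le\E\Bigl[\int_T^{T+1}g_\eps(X_s)\,ds;\,T\le t\Bigr]\\
&\le\E\int_0^{t+1}g_\eps(X_s)\,ds
\le\frac1{cb}\,\Phi_\eps\bigl(x,b(t+1)\bigr).
\end{align*}
Let $\eps\downarrow0$. The last expression stays bounded by (i). On $\{T\le t\}$ we have $p(X_T)=0$, so $\Phi_\eps(X_T,a)\uparrow\infty$ by (ii). Monotone convergence forces $\Prob(T\le t)=0$, and $t$ was arbitrary.\hfill$\square$

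\begin{rem}
The statement of Lemma \ref{lem:polar} belongs to classical potential theory. The subharmonic function $\log|p|$ equals $-\infty$ only on a polar set, and Kakutani's capacity criterion \cite[Chapter 8]{MP} shows that polarity is preserved by invertible linear maps. The proof above needs neither fact. It applies the familiar occupation-time bound for hitting probabilities to the explicit function $g_\eps$.
\end{rem}

\appendix
\section{Appendix: Tools and basic properties}

\begin{lemma}[Adjugate matrix]\label{lem:adj}
Define $(\adj B)_{\ell k}:=(-1)^{k+\ell}\det(B_{k|\ell})$. For $N\times N$ matrices $B,C$ and invertible $S$,
\[
\adj(BC)=\adj C\,\adj B,\qquad \adj(B^*)=(\adj B)^*,\qquad \adj(SBS^{-1})=S(\adj B)S^{-1}.
\]
\end{lemma}
\begin{proof}
For invertible matrices use $\adj B=(\det B)B^{-1}$. The general case follows by continuity.
\end{proof}

\begin{lemma}[It\^o's formula for an eigenvalue]\label{lem:ito}
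On $[0,\Tc)$,
\[
d\lambda_i(t)=\Lambda_i'(J(t))[dJ(t)]+\frac\tau2\,\mathcal L\Lambda_i(J(t))\,dt,
\]
where at each time $\Lambda_i$ is the local eigenvalue function with $\Lambda_i(J(t))=\lambda_i(t)$.
\end{lemma}
\begin{proof}
For holomorphic $F$, all terms of It\^o's formula that contain a conjugate derivative vanish. By \eqref{corr}, what remains is $dF(J)=F'(J)[dJ]+\frac\tau2\mathcal LF(J)\,dt$, valid while $J$ stays in the domain of $F$.

To localize, cover the matrices with simple spectrum by countably many open balls, on each of which the eigenvalues are $N$ holomorphic functions with distinct values. Fix a ball, one of these functions $F$, and a rational $r\ge0$. Consider the $\F_r$-event that $r<\Tc$, $J(r)$ is in the ball and $\lambda_i(r)=F(J(r))$. On this event, continuity gives $\lambda_i=F(J)$ from time $r$ until $J$ leaves the ball, so the formula holds on that interval. There are countably many such intervals, and each point of $[0,\Tc)$ has a relative neighbourhood inside one of them. The difference of the two integrated sides is thus almost surely locally constant on $[0,\Tc)$, hence zero.
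\end{proof}

\end{document}
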